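\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dtv}{d_{\mathrm{TV}}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\kl}{\mathrm{kl}}
\newcommand{\law}{\mathrm{law}}
\DeclareMathOperator{\Var}{Var}

\title{Identity Testing with High Probability:\\ Sharp Constants for Every Reference Distribution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study identity testing in the high confidence regime. Given samples from an unknown distribution $p$ over $n$ elements and an explicit reference $q$, we must decide, with error probability at most $\delta$, whether $p=q$ or $\dtv(p,q)\ge\eps$. The sample complexity of this problem is known up to a constant factor, both in the worst case and for each $q$.

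We determine it up to a factor $1+o(1)$ as $\delta\to0$, uniformly over all $n$, all $q$ and all $\eps$ bounded away from $1$. The answer is given by $O(\log(1/\delta))$ convex programs, and the lower bound holds against all testers. When also $\eps\to0$, we obtain a formula for the worst case over $q$: uniformly in $n\ge2$, the sample complexity is
\[
(1+o(1))\,\frac{n}{4\eps^2}\,\Psi^{-1}\!\left(\frac{\log(1/\delta)}{n}\right),
\]
where $\Psi(t)$ is the Chernoff information between $\mathcal N(0,1)$ and the even mixture of $\mathcal N(\pm\sqrt t,1)$. An explicit tester attains this bound. For every fixed $\eps$, on the other hand, we show that the uniform distribution is not asymptotically the hardest reference.

The main new ingredient is a rounding argument. Once the directions in which a few heavy elements move are fixed, the optimal solution of the convex program is concentrated enough to yield a hard instance at exactly the distance $\eps$.
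\end{abstract}

\section{Introduction}\label{sec:intro}

Distribution testing asks how many samples are needed to decide whether an unknown distribution has a property or is far from having it; see~\cite{Can22} for a survey. For identity testing, its basic problem, the order of growth is now understood. Diakonikolas, Gouleakis, Peebles and Price~\cite{DGPP18} showed that, for the worst reference on $n$ elements and distances $\eps$ bounded away from $1$, error probability $\delta$ costs
\begin{equation}\label{eq:old}
\Theta\left(\frac{1}{\eps^2}\left(\sqrt{n\log(1/\delta)}+\log(1/\delta)\right)\right)
\end{equation}
samples. Recently Zhang~\cite{Zha26} found the order of growth for each individual reference.

Bounds of this kind cannot compare two testers of the same order, and they can suggest the wrong choice of tester~\cite{GP22}. Sharp constants, however, are known only for special references or in special limits. This leaves the following questions:
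{\em For a given reference and distance, how many samples are needed as $\delta\to0$, up to a factor $1+o(1)$? Which tester attains this number, and is the uniform reference the hardest one?}

\subsection{Formal Framework}

\begin{definition}[Identity Testing]
Let $q$ be a distribution over $[n]$ and $0<\eps,\delta<1$. An \emph{$(\eps,\delta)$-tester for $q$} is a randomized algorithm that receives $m$ independent samples from a distribution $p$ over $[n]$ and satisfies:
\begin{itemize}
\item Completeness: if $p=q$, it says ``YES'' with probability at least $1-\delta$.
\item Soundness: if $\dtv(p,q)\ge\eps$, it says ``NO'' with probability at least $1-\delta$.
\end{itemize}
We write $m^*(q,\eps,\delta)$ for the least $m$ for which such a tester exists.
\end{definition}

We order the domain so that $q_1\ge\dots\ge q_n\ge0$. We assume $\eps\le1-q_n$, since otherwise no distribution is $\eps$-far from $q$. Throughout, logarithms are natural, $P_y$ is the Poisson distribution with mean $y$, and
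\[
L=\log(1/\delta),\qquad K=\lceil\log L\rceil .
\]

\subsection{Our Results}

The sample complexity is governed by the following optimization problem.

\begin{definition}[Schemes]\label{def:scheme}
Let $m>0$ be real and $\lambda_i=mq_i$. A \emph{scheme} is a family of independent triples $(\sigma_i,Y_i,X_i)\in\{+,-\}\times[0,\infty)\times\Z_{\ge0}$, $i\in[n]$, with finite means, in which $\sigma_i$ is not random for $i\le K$. Its \emph{pattern} is $T=\{i\le K:\sigma_i=+\}$. If $n\le K$, we require $T\ne\emptyset$. Put
\begin{gather*}
N=\sum_iX_i,\qquad G=\sum_{i:\,\sigma_i=-}(\lambda_i-Y_i),\qquad z=m-\sum_i\E Y_i,\\
A=\sum_i\KL\big(\law(X_i)\,\|\,P_{\lambda_i}\big),\qquad
B=\sum_i\E\,\KL\big(\law(X_i\mid\sigma_i,Y_i)\,\|\,P_{Y_i}\big).
\end{gather*}
The scheme is \emph{feasible} if $\E N=m$, $z\ge0$ and $\E G\ge\eps m$. We define
\[
\cE(m)=\inf_{\text{feasible schemes}}\max\{A,\;B+z\},\qquad
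M(q,\eps,\delta)=\inf\{m>0:\cE(m)\ge L\}.
\]
\end{definition}

Here $Y/m$ should be read as a random alternative, $\sigma_i$ as the direction in which it moves $q_i$, and $X$ as an ambiguous histogram. The quantities $A$ and $B+z$ measure how unlikely this histogram is under the two hypotheses, with $z$ accounting for mass of the alternative that is never observed. There are at most $2^K\le2L$ patterns. For each of them the problem is convex, and it splits into single-element problems once four multipliers are fixed.

\begin{theorem}[Main Result]\label{thm:main}
Fix $c>0$. As $\delta\to0$,
\[
m^*(q,\eps,\delta)=(1+o(1))\,M(q,\eps,\delta),
\]
uniformly over all $n$, all distributions $q$ over $[n]$ and all $0<\eps\le\min\{1-c,\,1-q_n\}$.
\end{theorem}

The same $\eps$ appears on both sides, the number of samples is fixed rather than Poisson, and no relation among $n$, $\eps$ and $\delta$ is assumed. Some restriction near $\eps=1$ is necessary: for $q=(1,0)$ and $1-\eps=\delta^{2/3}$ one has $m^*=2$ and $M=3/2$. The bound~\eqref{eq:old} needs such a restriction too; see~\cite[Table~1]{Zha26}.

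For small $\eps$ we solve the worst case explicitly. With $Z\sim\mathcal N(0,1)$, let
\[
\psi_s(t)=-\log\E\Big[\big(e^{-t/2}\cosh(\sqrt t\,Z)\big)^s\Big],\qquad\Psi(t)=\max_{0\le s\le1}\psi_s(t).
\]

\begin{theorem}[Worst-Case Reference]\label{thm:worst}
As $\eps,\delta\to0$, uniformly in $n\ge2$,
\[
\max_q\,m^*(q,\eps,\delta)=(1+o(1))\,\frac{n}{4\eps^2}\,\Psi^{-1}\!\left(\frac Ln\right).
\]
The explicit tester of Section~\ref{sec:worst} attains this bound for every $q$. If $n$ is even or $n\to\infty$, the same formula gives $m^*(U_n,\eps,\delta)$ for the uniform distribution $U_n$.
\end{theorem}

We have $\Psi(t)\sim t^2/16$ as $t\to0$ and $\Psi(t)\sim t/8$ as $t\to\infty$. So the formula is $\sqrt{nL}/\eps^2$ for $L\ll n$ and $2L/\eps^2$ for $L\gg n$, and it describes the whole transition between the two terms of~\eqref{eq:old}.

Identity testing reduces to uniformity testing with the loss of a constant factor~\cite{Gol16}. Theorem~\ref{thm:worst} shows that there is asymptotically no loss in sample complexity when $\eps\to0$ and $n\to\infty$. For fixed $\eps$, a loss is unavoidable.

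\begin{theorem}\label{thm:notuniform}
For every $0<\eps<1$ there are constants $C_0>0$ and $C_1>1$ such that, for $\delta=e^{-C_0n}$ and all large $n$, we have $\max_qm^*(q,\eps,\delta)\ge C_1\,m^*(U_n,\eps,\delta)$.
\end{theorem}

\subsection{Discussion and Prior Work}

Paninski~\cite{Pan08} proved the tight lower bound for uniformity testing with constant $\delta$. Valiant and Valiant~\cite{VV17} began the study of individual references. Their bounds leave a constant factor inside $\eps$, which can change the sample complexity polynomially~\cite{Can24}. Zhang~\cite{Zha26} determines $m^*(q,\eps,\delta)$ up to a universal constant factor for all parameters, and surveys other recent solutions for constant $\delta$. Unequal error probabilities are treated, also up to constants, in~\cite{Kim26,Zha26}.

Sharp constants have mostly been studied for $q=U_n$. Huang and Meyn~\cite{HM13} found the optimal error exponent for fixed $\eps$ and $m=o(n)$. For $\eps,\delta\to0$, Gupta and Price~\cite{GP22} gave a tester with $(1+o(1))\sqrt{nL}/\eps^2$ samples when $m\ll n/\eps^2$ and $n\ge C\log m$, and showed that its variance is optimal among separable statistics in part of this range. They also obtained the constant $2$ for $m\gg n/\eps^2$. They left open both the regime $m=\Theta(n/\eps^2)$ and sharp constants for identity testing; Theorem~\ref{thm:worst} settles both. Kipnis~\cite{Kip23,Kip26} found the sharp risk of uniformity testing when this risk tends to a positive constant, a regime that we do not treat.

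The work closest to ours is that of Dang, McKelvie, Valiant and Wang~\cite{DMVW23}. They optimize the Chernoff bounds of additive statistics for an arbitrary $q$, and find that the optimal scores have a $\log\cosh$ form arising from two-point alternatives. They prove optimality for a Poisson number of samples in one limit: $q$, $\eps$ and the number of samples per element are fixed, and every element is split into a number of copies that tends to infinity. They also outline how an extra multiplier should handle a fixed number of samples. Our program can be viewed as a dual form of theirs, with the signs of the $K$ heaviest elements fixed, and the two-point structure in Lemma~\ref{lem:structure} is their idea. Our contribution is a lower bound for the given $q$ itself, uniformly in all parameters. Fixing signs is essential for this. For $n=2$, small $\eps$ and large $m$, the true error exponent is about $\eps^2m/(8q_1q_2)$, whereas random signs would give about $\eps^2m/2$.

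Several other ideas that we use are known. Writing an error exponent as a minimum of divergences goes back to Hoeffding~\cite{Hoe65}, and building tests for unions of convex hypotheses by convex programming appears in~\cite{GJN15}. Symmetric two-point priors and $\cosh$ statistics are classical in Gaussian testing~\cite{IS03}. An intermediate law in the lower bound, and a marginal price of distance common to all elements, are both used in~\cite{Zha26}.

\subsection{Our Techniques}

\subsubsection{Upper Bound for Every Reference}
For each pattern we take an optimal scheme and threshold the log-likelihood ratio between its histogram and the null. The optimality conditions of the program are precisely the Chernoff bounds needed against all alternatives with that pattern. A union bound over the patterns costs only $e^{o(L)}$.

\subsubsection{Upper Bound for the Worst Case}
For small $\eps$, each count behaves like a Gaussian observation for the purpose of these Chernoff bounds, even when its mean is tiny. Convexity of $\psi_s$ then shows that no reference is worse than a balanced one.

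\subsubsection{Sample Complexity Lower Bound}
We draw both the alternative and the histogram from an optimal scheme. To get the sharp constant, the two log-likelihood ratios must be within $o(L)$ of their means. The obstacle is that a single element might make a large random move. We first modify the scheme so that either both signs occur often among the heavy elements, or all other elements have small expected counts. In either case their typical moves are small. The optimality conditions then show that their rare large moves are negligible.

The alternative must also be at distance at least $\eps$, although the scheme guarantees this only on average, and we cannot afford to enlarge $\eps$ by a fixed factor. We enlarge it only until the value of the program has risen by a small fraction of $L$. When priced by the multiplier of the distance constraint, the fluctuations of the distance are essentially those of the log-likelihood ratios. The extra distance therefore absorbs them.

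\subsection{Notation}

Let $d(u\|v)=u\log(u/v)-u+v=\KL(P_u\|P_v)$. This function is jointly convex and homogeneous, and $d(u\|v)\ge(u-v)^2/(2\max\{u,v\})$. If $V$ is a distribution on $\Z_{\ge0}$ with mean $\mu$, then
\begin{equation}\label{eq:pyth}
\KL(V\|P_y)=\KL(V\|P_\mu)+d(\mu\|y).
\end{equation}
We write $A_i,B_i$ for the $i$th terms of $A,B$, and $\E_V$ for expectation over $X\sim V$. In the proof of Theorem~\ref{thm:main} we fix $0<c<1$ and $0<\eta\le1/100$, and take $L$ large in terms of them. There, the constants in $\lesssim$ and $O(\cdot)$ and the rates in $o(\cdot)$ depend only on $c$ and $\eta$.

\subsection{Structure of this Paper}

Section~\ref{sec:general} presents the tester for Theorem~\ref{thm:main}, and Section~\ref{sec:worst} the tester for Theorem~\ref{thm:worst}. Their omitted proofs are in Appendices~\ref{app:general} and~\ref{app:worst}. Appendix~\ref{app:lb} contains the matching lower bound, and Appendix~\ref{app:notuniform} proves Theorem~\ref{thm:notuniform}.

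\section{Sample-Optimal Identity Testing for Every Reference}\label{sec:general}

\subsection{Our Test Statistic}

We work with a regularized form of Definition~\ref{def:scheme}, whose multipliers are easier to control. For a scheme, a pattern $T$ and $0<\eps'\le\eps_T:=1-q(T)$, let
\begin{gather*}
J=\max_{\eta\le s\le1-\eta}\big\{sA+(1-s)\big(B+(1-\eta)z\big)\big\}+\frac{L}{\eta m}\,|\E N-m|,\\
\Phi_T(\eps')=\min\{J:\text{the scheme has pattern }T,\ z\ge0,\ \E G\ge\eps'm\}.
\end{gather*}
The minimum is attained by Lemma~\ref{lem:dual} below. Whenever $z\ge0$,
\begin{equation}\label{eq:J}
\max\{A,B+z\}\le\frac{J}{(1-\eta)^2},\qquad|\E N-m|\le\eta m\,\frac JL .
\end{equation}
For each pattern with $\eps<\eps_T$, take a scheme attaining $\Phi_T(\eps)$ and let $\ell^T_i=\log\big(\law(X_i)/P_{\lambda_i}\big)$.

\medskip
\noindent\fbox{\parbox{0.97\textwidth}{
{\bf Algorithm} \textsc{Test-Identity}$(p,q,\eps,\delta,m)$
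\begin{enumerate}
\item Draw $N$ from $P_m$ conditioned on $m-\sqrt m\le N\le m$. Let $(X_1,\dots,X_n)$ be the histogram of $N$ samples from $p$.
\item Return ``NO'' if some element with $q_i=0$ was sampled, or if for some pattern $T$ either
\begin{itemize}
\item $\eps<\eps_T$ and $S_T:=\sum_i\ell^T_i(X_i)\ge(1+\eta)L$, or
\item $\eps=\eps_T$ and all the samples lie in $T$.
\end{itemize}
\item Otherwise return ``YES''.
\end{enumerate}}}
\medskip

\begin{theorem}\label{thm:ub}
If $\delta$ is small enough in terms of $c$ and $\eta$, then \textsc{Test-Identity} is an $(\eps,\delta)$-tester for every integer $m\ge(1+10\eta)M$.
\end{theorem}

\subsection{Structure of an Optimal Scheme}

The first two lemmas are proved in Appendix~\ref{app:general}.

\begin{lemma}\label{lem:scale}
{\rm(a)} $\cE(m)\le m\log\frac1{1-\eps}$. In particular, $M\ge L/\log(1/c)$.

{\rm(b)} $\cE(m)/m$ is nondecreasing. In particular, $\cE(m)\ge(m/M)L$ for $m>M$, and $\cE(m)\le(m/M)L$ for $m<M$.

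{\rm(c)} If a scheme for $m$ has $z\ge0$, $\E G\ge\eps m$ and $\E N=m'>0$, then $\cE(m')\le\max\{A,B+z\}$.
\end{lemma}

Given a pattern, a sign is \emph{allowed} at $i$ if $i>K$ or if it is the sign that the pattern prescribes.

\begin{lemma}\label{lem:dual}
The function $\Phi_T$ is finite and continuous on $(0,\eps_T]$, and the minimum defining it is attained. For $\eps'<\eps_T$ and an optimal scheme, there are
\[
\beta\in[\eta,1/\eta],\qquad|\gamma|\le L/(\eta^2m),\qquad\eta\le\kappa_+\le\kappa_-
\]
such that the following hold, with $h=\kappa_--\kappa_+$.
\begin{itemize}
\item[\rm(a)] Among laws with allowed signs, the law of the $i$th triple minimizes
\begin{equation}\label{eq:lagr}
\beta A_i+B_i-\E\big[(1-\kappa_{\sigma_i})Y_i+h\lambda_i\one_{\sigma_i=-}+\gamma X_i\big].
\end{equation}
\item[\rm(b)] The minimum values $c_i$ satisfy $\sum_ic_i+(1-\kappa_++h\eps'+\gamma)m=(1+\beta)\Phi_T(\eps')$.
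\item[\rm(c)] If $z>0$ then $\kappa_+=\eta$. If $h>0$ then $\E G=\eps'm$. For $0<\eps''\le\eps'$, we have $hm(\eps'-\eps'')\ge\Phi_T(\eps')-\Phi_T(\eps'')$.
\end{itemize}
\end{lemma}

We also need the standard fact that the Poisson kernel preserves log-concavity.

\begin{fact}\label{fact:concave}
Let $f:\Z_{\ge0}\to\R$ be convex, and suppose that $F(y)=\log\E_{P_y}e^{-f}$ is finite for all $y$. For $y>0$, let $V\propto P_ye^{-f}$ have mean $\mu$. Then $\Var_VX\le\mu$ and $F'(y)=\mu/y-1$. Moreover $F$ is concave, and strictly so unless $f$ is affine.
\end{fact}

\begin{proof}
The function $g(x)=e^{f(x)-f(x+1)}$ is nonincreasing, and $(x+1)V(x+1)=yg(x)V(x)$. Hence $\E_VX(X-1)=y\,\E_V[Xg(X)]\le y\mu\,\E_Vg(X)=\mu^2$, with strict inequality unless $g$ is constant. Differentiation gives $F'=\mu/y-1$ and $F''=(\Var_VX-\mu)/y^2$.
\end{proof}

The next lemma concerns one element, so we drop the index $i$.

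\begin{lemma}\label{lem:structure}
In the setting of Lemma~\ref{lem:dual}, let $\lambda>0$. Put $R=\law(X)$, $\ell=\log(R/P_\lambda)$, $F(y)=\log\E_{P_y}e^{-\beta\ell(X)+\gamma X}$ and $r_\sigma=(e^\gamma/\kappa_\sigma)^{1/\beta}$, and let $c_*$ be the minimum of~\eqref{eq:lagr}.
\begin{itemize}
\item[\rm(a)] For every allowed $\sigma$ and every $y\ge0$,
$-F(y)\ge c_*+(1-\kappa_\sigma)y+h\lambda\one_{\sigma=-}$.
\item[\rm(b)] Suppose that the sign $\sigma$ has probability $\theta>0$. Given this sign, $Y$ equals a constant $y$ at which {\rm(a)} is tight, and $X$ has the law $V=P_y\,e^{-\beta\ell(x)+\gamma x-F(y)}$. Its mean is $\mu=\kappa_\sigma y$, and its variance is at most $\mu$.
\item[\rm(c)] With this notation,
\[
c_*\le\beta(1-r_\sigma)\lambda-h\lambda\one_{\sigma=-},\qquad d(\mu\|r_\sigma\lambda)+\KL(V\|P_\mu)\le\log(1/\theta).
\]
\end{itemize}
\end{lemma}

If $\lambda=0$, then $X=Y=0$ and $c_*=0$. We set $\ell(0)=0$ and $\ell(x)=\infty$ for $x\ge1$, so that (a) still holds. Such elements can be ignored in all other estimates.

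\begin{proof}
Mix the optimal law with a small weight of the law in which $(\sigma,Y)=(\sigma,y)$ and $X\sim V$, where $V$ is finitely supported and $\KL(V\|P_y)<\infty$. The derivative of $\KL(R\|P_\lambda)$ in this direction is $\E_V\ell-\E_R\ell$, and the term $B_i$ is convex. Optimality therefore gives
\begin{equation}\label{eq:first}
\beta\,\E_V\ell+\KL(V\|P_y)-\gamma\,\E_VX-(1-\kappa_\sigma)y-h\lambda\one_{\sigma=-}\ge c_*.
\end{equation}
In particular $R$ has full support. Taking for $V$ the normalized truncations of $P_ye^{-\beta\ell+\gamma x}$ proves (a).

By the Gibbs variational principle, the first three terms of~\eqref{eq:first} sum to at least $-F(y)$, with equality only if $V\propto P_ye^{-\beta\ell+\gamma x}$. So~\eqref{eq:first} holds for every $V$ for which its terms are finite. The average of its left side over the scheme's own $\sigma$, $Y$ and $\law(X\mid\sigma,Y)$ is $c_*$. Hence, almost surely, (a) is tight at $(\sigma,Y)$ and the conditional law of $X$ has the stated form. Averaging these conditional laws gives
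\[
e^{(1+\beta)\ell(x)-\gamma x}=\E\big[(Y/\lambda)^xe^{\lambda-Y-F(Y)}\big].
\]
The right side is a moment sequence, so $\ell$ is convex. If $\ell$ is affine, then the sequence is geometric and $Y$ is constant. Otherwise $F$ is strictly concave by Fact~\ref{fact:concave}, so (a) is tight for at most one $y$ per sign. If $y>0$, tangency gives $F'(y)=\kappa_\sigma-1$, that is, $\mu=\kappa_\sigma y$. If $y=0$, then $\mu=0$. This proves (b).

For (c), write $r=r_\sigma$. The choice of sign $\sigma$, $Y=r\lambda/\kappa_\sigma$ and $X\sim P_{r\lambda}$ gives~\eqref{eq:lagr} the value $\beta(1-r)\lambda-h\lambda\one_{\sigma=-}$. This is the first claim. Next, by~\eqref{eq:pyth}, at $y=\mu/\kappa_\sigma$ the left side of~\eqref{eq:first} equals
\begin{equation}\label{eq:atom}
\beta\,\E_V\ell+\KL(V\|P_\mu)+\mu(\log\kappa_\sigma-\gamma)-h\lambda\one_{\sigma=-}.
\end{equation}
Substitute $\E_V\ell=\KL(V\|P_\mu)+d(\mu\|\lambda)-\KL(V\|R)$ and $\log\kappa_\sigma-\gamma=-\beta\log r$. For the scheme's own $V$ we get
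\[
c_*=\beta\,d(\mu\|r\lambda)+(1+\beta)\KL(V\|P_\mu)-\beta\,\KL(V\|R)+\beta(1-r)\lambda-h\lambda\one_{\sigma=-}.
\]
The second claim now follows from the first one and $R\ge\theta V$.
\end{proof}

\subsection{Bounding the Error: Proof of Theorem~\ref{thm:ub}}

Let $t=(1+\eta)L$. We first show that $\Phi_T(\eps)\ge t$ whenever $\eps<\eps_T$. Otherwise, \eqref{eq:J} and Lemma~\ref{lem:scale}(c) give some $m'\ge(1-2\eta)m\ge(1+7\eta)M$ with $\cE(m')\le(1+4\eta)L$. This contradicts Lemma~\ref{lem:scale}(b).

The event conditioned on in Step~1 has probability bounded below by an absolute constant. So, at the cost of a constant factor, we may bound the probability of an error together with this event when the counts $X_i\sim P_{mp_i}$ are independent. Recall also that $m\gtrsim L$.

\emph{Completeness.} If $p=q$, then $\E e^{S_T}=1$, so $\Pr[S_T\ge t]\le e^{-t}$. If $\eps=\eps_T$, then by Lemma~\ref{lem:scale}(a,b) all samples lie in $T$ with probability at most $(1-\eps)^{m-\sqrt m}\le e^{-t}$. The total error is $O(2^Ke^{-t})$, which is less than $\delta$.

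\emph{Soundness.} Let $\dtv(p,q)\ge\eps$. Put $\sigma_i=-$ exactly when $p_i<q_i$, and let $T$ be the resulting pattern. Then $\eps\le\sum_{\sigma_i=-}(q_i-p_i)\le\eps_T$. If $\eps=\eps_T$, every sample lies in $T$ or has $q$-mass zero, and the tester rejects. Otherwise we sum Lemma~\ref{lem:structure}(a) at $y=mp_i$ and use Lemma~\ref{lem:dual}(b):
\[
\log\E\,e^{-\beta S_T+\gamma(N-m)}\le-\sum_ic_i-(1-\kappa_++h\eps+\gamma)m\le-(1+\beta)t .
\]
By Markov's inequality, $\Pr[S_T<t,\ |N-m|\le\sqrt m\,]\le e^{-t+|\gamma|\sqrt m}$. Since $|\gamma|\sqrt m=O(\sqrt L)$, the error is again less than $\delta$. \qed

\section{An Explicit Tester for the Worst Case}\label{sec:worst}

\subsection{Our Test Statistic}

The two lemmas of this section are proved in Appendix~\ref{app:worst}. Let $s(t)$ be the value of $s$ that maximizes $\psi_s(t)$.

\begin{lemma}\label{lem:psi}
For $0<s<1$, the function $\psi_s$ is convex and increasing, with $\psi_s(0)=0$ and
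\[
\psi_s(u)\asymp u\psi_s'(u)\asymp s(1-s)\min\{u^2,u\}.
\]
Uniformly in $s$, we have $\psi_s'(u)\sim s(1-s)u/2$ as $u\to0$ and $\psi_s'(u)\to s(1-s)/2$ as $u\to\infty$. The values $s(t)$ lie in a compact subset of $(0,1)$, and $s(t)\to1/2$ as $t\to0$.
\end{lemma}

For $\lambda>0$ and $0<\xi<1$, the likelihood ratio of the even mixture of $P_{\lambda(1\pm\xi)}$ to $P_\lambda$ is
\[
\varphi_{\lambda,\xi}(x)=\tfrac12(1+\xi)^xe^{-\xi\lambda}+\tfrac12(1-\xi)^xe^{\xi\lambda}.
\]

\medskip
\noindent\fbox{\parbox{0.97\textwidth}{
{\bf Algorithm} \textsc{Test-Worst-Case}$(p,q,\eps,m)$
\begin{enumerate}
\item Set $\lambda_i=mq_i+\eps m/n$, $\ \bar\lambda=(1+\eps)m/n$, $\ t=(2\eps m/n)^2/\bar\lambda$, $\ s=s(t)$ and $\psi=\psi_s$.
\item For each $i$, solve $\sqrt{u_i}\,\psi'(u_i)=\sqrt{t\lambda_i/\bar\lambda}\;\psi'(t)$ for $u_i$, and set $\xi_i=\sqrt{u_i/\lambda_i}$.
\item Draw $N$ from $P_m$ conditioned on $N\le m$, and take $N$ samples from $p$. Let $X_i$ be the count of element $i$ plus an independent draw from $P_{\eps m/n}$.
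\item Let $S=\sum_i\log\varphi_{\lambda_i,\xi_i}(X_i)$ and $\tau=\frac2s\big(nt\psi'(t)-\sum_iu_i\psi'(u_i)\big)$. Return ``NO'' if $S\ge\tau$, and ``YES'' otherwise.
\end{enumerate}}}
\medskip

Apart from finding $s(t)$, setting up this tester only requires solving $n$ monotone equations in one variable.

\begin{theorem}\label{thm:explicit}
As $\eps\to0$, uniformly in $n$, $q$ and $m$, both error probabilities of \textsc{Test-Worst-Case} are at most $2\exp\big(-(1-o(1))\,n\Psi(t)\big)$.
\end{theorem}

Since $t=4\eps^2m/((1+\eps)n)$ and $\Psi(t)/t$ is nondecreasing, this gives the upper bound of Theorem~\ref{thm:worst}. The lower bound is in Appendix~\ref{app:worstlb}.

\subsection{Bounding the Error: Proof of Theorem~\ref{thm:explicit}}

\begin{lemma}\label{lem:gauss}
Let $\varphi=\varphi_{\lambda,\xi}$, $u=\xi^2\lambda$, and $F(v)=\log\E_{P_{\lambda(1+\xi v)}}\varphi^{s-1}$ for $v\ge-1/\xi$. The following hold as $\xi\to0$, uniformly in $\lambda>0$, in $v$, and in $s$ from any compact subset of $(0,1)$.
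\begin{itemize}
\item[\rm(a)] $\log\E_{P_\lambda}\varphi^s=-(1+o(1))\psi_s(u)$.
\item[\rm(b)] $F(v)\le-\psi_s(u)-\frac2su\psi_s'(u)\,(|v|-1)+o(1)\,\psi_s(u)(1+|v|)$.
\item[\rm(c)] If $u=O(1)$ and $s=s(u)$, then $F(\pm1)=-(1+o(1))\Psi(u)$. Moreover $\E_{P_\lambda}\varphi^s\log\varphi=o(\Psi(u))$ and $\E_{P_\lambda}\varphi^s|\log\varphi|=O(1)$.
\end{itemize}
\end{lemma}

The conditioning in Step~3 costs a factor of at most $2$. So we may assume that the $X_i$ are independent Poisson variables with means $y_i=\lambda_i+m(p_i-q_i)$.

If $\lambda_i\le\bar\lambda$, then $u_i\le t$. Otherwise $u_i\ge t$, so $\psi'(u_i)\ge\psi'(t)$ and $u_i\le t\lambda_i/\bar\lambda$. Since $t/\bar\lambda\le4\eps^2$ and $\lambda_i\ge\eps\bar\lambda/2$, we get $\xi_i^2=O(\eps)$ and $\sum_iu_i\le2nt$. By Cauchy--Schwarz,
\[
\sum_i\psi(u_i)\le\sum_iu_i\psi'(u_i)=\psi'(t)\sum_i\sqrt{u_it\lambda_i/\bar\lambda}\le\sqrt2\,nt\psi'(t)=O(n\Psi(t)).
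\]
Put $\Sigma=\sum_i\psi(u_i)$. If $p=q$, Lemma~\ref{lem:gauss}(a) gives $\log\E e^{sS}\le-\Sigma+o(n\Psi(t))$. If $\dtv(p,q)\ge\eps$, write $y_i=\lambda_i(1+\xi_iv_i)$. Then
\[
\sum_iu_i\psi'(u_i)|v_i|=\psi'(t)\sqrt{t/\bar\lambda}\,\sum_i|y_i-\lambda_i|\ge nt\psi'(t),
\]
so Lemma~\ref{lem:gauss}(b) gives $\log\E e^{(s-1)S}\le-\Sigma-\tau+o(n\Psi(t))$. By Markov's inequality, both errors are at most $\exp(-\Sigma-s\tau+o(n\Psi(t)))$.

Finally, $\psi(u_i)\ge\psi(t)+\psi'(t)(u_i-t)$ by convexity, and $2u_i\psi'(u_i)\le\psi'(t)(u_i+t\lambda_i/\bar\lambda)$ by the AM--GM inequality. Therefore
\[
\Sigma+s\tau=\sum_i\big(\psi(u_i)-2u_i\psi'(u_i)\big)+2nt\psi'(t)\ge n\psi(t)=n\Psi(t). \tag*{\qed}
\]

\section{Conclusions and Future Work}

We have determined the sample complexity of identity testing with high probability up to a factor $1+o(1)$, for every reference and every distance bounded away from $1$. For small distances we gave a formula and an explicit tester for the worst case.

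Three questions remain. We do not treat $\eps\to1$, where a bounded number of samples can suffice. We have not analyzed the running time needed to solve the convex programs behind Theorem~\ref{thm:main}. Lastly, our proofs give only a slow rate of convergence, and it would be useful to find the second-order term.

\appendix
\section*{Appendix}

\section{Omitted Proofs from Section~\ref{sec:general}}\label{app:general}

\subsection{Proof of Lemma~\ref{lem:scale}}

\begin{fact}[Thinning Lemma, {\cite[Lemma~1]{Yu09}}]\label{fact:thin}
Let $X\in\Z_{\ge0}$ have finite mean $\mu$, let $0<\alpha<1$, and let $X'$ be binomial with parameters $X$ and $\alpha$. Then $\KL(\law(X')\|P_{\alpha\mu})\le\alpha\,\KL(\law(X)\|P_\mu)$.
\end{fact}

(a) Take $p$ at distance exactly $\eps$ from $q$. Let $\sigma_i=-$ exactly when $p_i<q_i$, let $Y_i=mp_i$, and let $X_i$ be Poisson with mean $m\min\{p_i,q_i\}/(1-\eps)$. This scheme is feasible, $z=0$, and both $A$ and $B$ are at most $m\log\frac1{1-\eps}$.

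(b) Thinning each $X_i$ by $\alpha$ and multiplying each $Y_i$ by $\alpha$ turns a feasible scheme for $m$ into one for $\alpha m$. By Fact~\ref{fact:thin} and~\eqref{eq:pyth}, the new values of $A$, $B$ and $z$ are at most $\alpha$ times the old ones.

(c) Keep the $X_i$ and multiply each $Y_i$ by $m'/m$. The result is feasible for $m'$. By~\eqref{eq:pyth}, both $A$ and $B+z$ decrease by exactly $d(m'\|m)$. \qed

\subsection{Proof of Lemma~\ref{lem:dual}}

Each $B_i$ is the divergence of $\law(\sigma_i,Y_i,X_i)$ from $\law(\sigma_i,Y_i)\otimes P_{Y_i}$. So $A$ and $B$ are convex in the laws of the triples, while $z$, $\E N$ and $\E G$ are affine. Hence $\Phi_T$ is convex. It is clearly nondecreasing. The scheme with all $X_i=Y_i=0$ and $\sigma_i=-$ outside $T$ shows that $\Phi_T$ is finite, and this scheme satisfies both constraints strictly when $\eps'<\eps_T$.

Consider a sequence of schemes with $z\ge0$ and $J$ bounded. The $Y_i$ are tight, and the $X_i$ are uniformly integrable because $A$ is bounded. So a subsequence converges weakly, with $\E N$ converging too. By Fatou's lemma, $z$ and $\E G$ are upper semicontinuous along it. Let $B^\eta$ be defined like $B$, with $P_{\eta Y_i}$ in place of $P_{Y_i}$. Then
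\[
B+(1-\eta)z=B^\eta+\E N\log\eta+(1-\eta)m,
\]
so $J$ is lower semicontinuous. Thus the minimum is attained and $\Phi_T$ is lower semicontinuous. Together with convexity and monotonicity, this gives continuity on $(0,\eps_T]$.

Now let $\eps'<\eps_T$. The vectors $(A',B',z,\E N,\E G)$ with $A'\ge A$ and $B'\ge B$ for some scheme form a convex subset of $\R^5$. On it, $J$ is the maximum of the affine functions
\[
sA'+(1-s)(B'+(1-\eta)z)-\gamma_0(\E N-m),\qquad\eta\le s\le1-\eta,\quad|\gamma_0|\le L/(\eta m).
\]
Slater's condition holds. So the Kuhn--Tucker theorem gives such a pair $(s,\gamma_0)$ and multipliers $\zeta,h_0\ge0$, with complementary slackness, for which the optimal scheme minimizes
\[
sA+(1-s)(B+(1-\eta)z)-\gamma_0(\E N-m)-\zeta z-h_0(\E G-\eps'm)
\]
over all schemes with pattern $T$, the minimum being $\Phi_T(\eps')$. Divide by $1-s$ and set
\[
\beta=\frac s{1-s},\qquad\gamma=\frac{\gamma_0}{1-s},\qquad\kappa_+=\eta+\frac\zeta{1-s},\qquad h=\frac{h_0}{1-s}.
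\]
The expression becomes the sum of the terms~\eqref{eq:lagr} plus $(1-\kappa_++h\eps'+\gamma)m$. This proves (a) and (b). The first two claims of (c) are complementary slackness. The last one follows by evaluating the Lagrangian at an optimal scheme for $\eps''$ and using $h\ge h_0$. \qed

\section{Matching Information-Theoretic Lower Bound}\label{app:lb}

\begin{theorem}\label{thm:lb}
Let $\delta$ be small enough in terms of $c$ and $\eta$. If $m\ge L/(2\log(1/c))$ and $\cE(m)\le(1-10\eta)L$, then $m^*(q,\eps,\delta)>(1-2\eta)m$.
\end{theorem}

This implies that $M$ is finite, since otherwise $\cE\equiv0$ by Lemma~\ref{lem:scale}(b), whereas $m^*$ is finite. By Lemma~\ref{lem:scale}, the theorem applies to $m=(1-10\eta)M$. Together with Theorem~\ref{thm:ub} it proves Theorem~\ref{thm:main}, as $\eta$ is arbitrary and $M\to\infty$.

For the rest of this section, suppose for contradiction that an $(\eps,\delta)$-tester uses $m_0\le(1-2\eta)m$ samples. We will often use that $L\lesssim m$.

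\subsection{Choosing the Scheme}

\begin{lemma}\label{lem:balance}
There is a pattern $T$ with $\eps\le\eps_T$ and $\Phi_T(\eps)\le(1-9\eta)L$ such that one of the following holds:
\begin{itemize}
\item[\rm(i)] $n\le K$, or $\lambda_K\le L/\sqrt K$;
\item[\rm(ii)] each sign occurs at least $\sqrt K$ times among the first $K$ elements.
\end{itemize}
\end{lemma}

\begin{proof}
Take a feasible scheme with $\max\{A,B+z\}\le(1-9.5\eta)L$. For feasible schemes $J\le\max\{A,B+z\}$, so we are done if (i) holds. Otherwise, let $I\subseteq[K]$ be the elements with the majority sign. Then $\lambda_I:=\sum_I\lambda_i\ge\sqrt KL/2$. Write $\sum_I\E X_i=r\lambda_I$ and $\sum_I\E Y_i=\rho\lambda_I$. By~\eqref{eq:pyth} and convexity, $I$ contributes at least $\lambda_Id(r\|1)$ to $A$ and at least $\lambda_Id(r\|\rho)$ to $B$. Hence $r,\rho=1+O(K^{-1/4})$.

The $\lceil\sqrt K\rceil$ lightest elements of $I$ carry a fraction $\omega=O(K^{-1/2})$ of $\lambda_I$. Flip their signs, and give them $Y_i=\lambda_i$ and $X_i\sim P_{\lambda_i}$. On the rest of $I$, put $Y_i=\rho'\lambda_i$ and $X_i\sim P_{r'\lambda_i}$, where
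\[
r'-1=\frac{r-1}{1-\omega},\qquad\rho'-1=\frac{\rho-1}{1-\omega}.
\]
This preserves $\E N$, $z$ and $\E G$. Since $d(u\|v)\sim(u-v)^2/2$ as $u,v\to1$, it multiplies $A$ and $B$ by at most $1+o(1)$. The new pattern satisfies (ii).
\end{proof}

Fix this $T$. By~\eqref{eq:J}, every scheme with $z\ge0$ and $J\le(1-8\eta)L$ satisfies
\begin{equation}\label{eq:budget}
\max\{A,B+z\}\le(1-5\eta)L,\qquad\E N\ge(1-\eta)m .
\end{equation}

Suppose first that $\Phi_T(\eps_T)\le(1-8\eta)L$. A scheme attaining this value has $X_i=0$ for all $i\notin T$. Hence
\[
A\ge m(1-q(T))+d\big(\E N\,\|\,mq(T)\big)\ge\E N\cdot\log(1/q(T)),
\]
and so $q(T)^{m_0}\ge e^{-A}>2\delta$. But $q$ conditioned on $T$ is at distance $\eps_T\ge\eps$ from $q$, and the errors of any tester on these two distributions sum to at least $q(T)^{m_0}$. This is a contradiction.

So, by continuity, there is $\eps'\in(\eps,\eps_T)$ with $\Phi_T(\eps')=(1-8\eta)L$. From now on we fix an optimal scheme for $\eps'$ and its multipliers. It satisfies~\eqref{eq:budget}, and Lemma~\ref{lem:dual} gives
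\begin{equation}\label{eq:slack}
hm(\eps'-\eps)\ge\eta L,\qquad\E G=\eps'm,\qquad|\gamma|\lesssim L/m\lesssim1,\qquad\gamma^2m\lesssim L .
\end{equation}

\subsection{Concentration of the Scheme}

An \emph{atom} of element $i$ is a sign $\sigma$ of positive probability, together with its data $\theta,y,V,\mu$ from Lemma~\ref{lem:structure}. Let $V_i$ and $\mu_i$ be the data of the random atom $\sigma_i$, and let $\ell_i'=\log(V_i/P_{Y_i})$. Define
\[
\Lambda_0=\sum_i\ell_i(X_i),\qquad\Lambda_1=\sum_i\ell'_i(X_i),\qquad W=z+\sum_iY_i,\qquad a=1-\kappa_+ .
\]
Then $\E\Lambda_0=A$, $\E\Lambda_1=B$ and $\E W=m$.

\begin{lemma}\label{lem:conc}
The variances of $N$ and $W$ are $o(Lm)$. The variances of $\Lambda_0$, $\Lambda_1$ and $aW+hG$ are $o(L^2)$.
\end{lemma}

\begin{proof}
Put
\[
\alpha=|\gamma|+\max_\sigma\min\{1,|\kappa_\sigma-1|\},\qquad t_i=\alpha^2\lambda_i .
\]
Since $\kappa_\sigma\ge\eta$, we have $\alpha\lesssim1$ and
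\begin{equation}\label{eq:alpha}
|r_\sigma-1|\lesssim\alpha,\qquad|1/\kappa_\sigma-1|\lesssim\alpha,\qquad
\min\{1,|\kappa_\sigma-1|\}^2\lesssim\beta\,d(r_\sigma\|1)+d(r_\sigma\|r_\sigma/\kappa_\sigma)\lesssim\alpha^2 .
\end{equation}
For the last chain, note that $d(r\|r/\kappa)=r(\log\kappa-1+1/\kappa)$. The lower bound follows from the first summand if $r_\sigma\le1/2$, and from the second otherwise. The upper bound for large $\kappa_\sigma$ uses $r_\sigma\log\kappa_\sigma\lesssim1$.

\medskip\noindent\emph{Step 1: elements beyond the first $K$ are light.} We claim that
\begin{equation}\label{eq:light}
t_i\lesssim L/\sqrt K\qquad\text{for }i>K.
\end{equation}
This is clear in case (i) of Lemma~\ref{lem:balance}. By Lemma~\ref{lem:structure}(c), an element $j\le K$ with sign $\sigma$ has $X_j\sim P_{r_\sigma\lambda_j}$ and $Y_j=r_\sigma\lambda_j/\kappa_\sigma$. So in case (ii), \eqref{eq:alpha} gives $\sqrt K\lambda_K\min\{1,|\kappa_\sigma-1|\}^2\lesssim\beta A+B\lesssim L$ for both signs. Also $\gamma^2\lambda_K\le\gamma^2m/K\lesssim L/K$. This proves~\eqref{eq:light}.

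\medskip\noindent\emph{Step 2: counts and intensities.} Consider an atom of an element $i>K$, and put $\nu=r_\sigma\lambda_i$. By Lemma~\ref{lem:structure}(c), $\theta\le e^{-d(\mu\|\nu)}$. This implies
\[
\theta(\mu-\nu)^2\lesssim\nu+\theta\mu .
\]
Indeed, if $\mu\le e^2\nu$, use $d(\mu\|\nu)\gtrsim(\mu-\nu)^2/\nu$. If $e^2\nu<\mu\le1$, use $(\mu-\nu)^2\le\mu$. In the remaining case, $\theta\le(e\nu/\mu)^\mu\le(e\nu/\mu)e^{1-\mu}$. Since $Y_i=\mu_i/\kappa_{\sigma_i}$, it follows from~\eqref{eq:alpha} that
\[
\E(\mu_i-\lambda_i)^2+\E(Y_i-\lambda_i)^2\lesssim(1+t_i)\lambda_i+\E X_i .
\]
For $i\le K$, neither $\mu_i$ nor $Y_i$ is random. Also $\Var(X_i\mid\sigma_i)\le\mu_i$ for all $i$. By~\eqref{eq:light}, the variances of $W$, $\sum_i\mu_i$ and $N$ are $O(m(1+L/\sqrt K))=o(Lm)$. By~\eqref{eq:slack}, the variances of $\gamma\sum_i\mu_i$ and $\gamma N$ are then $o(L^2)$.

\medskip\noindent\emph{Step 3: a weighted likelihood ratio.} Let $w_i=\gamma\mu_i-F_i(Y_i)$, which is a function of $\sigma_i$. Lemma~\ref{lem:structure}(b) gives two identities:
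\begin{align}
\beta\ell_i(X_i)+\ell_i'(X_i)&=w_i+\gamma(X_i-\mu_i),\label{eq:w1}\\
w_i&=c_i+(1-\kappa_{\sigma_i})Y_i+h\lambda_i\one_{\sigma_i=-}+\gamma\mu_i .\label{eq:w2}
\end{align}
We will show that
\begin{equation}\label{eq:goal}
\sum_{i>K}\E w_i^2=o(L^2).
\end{equation}
We use the following inequality. If $\E e^{-U}\le1$ and $u\ge0$, then
\begin{equation}\label{eq:trunc}
\E[U^2;\,U\le u]\le(2+u)\,\E U .
\end{equation}
It holds because $x+e^{-x}-1$ is nonnegative, and is at least $x^2/(2+u)$ for $x\le u$. It applies to $\ell_i(X_i)$ and to $\ell'_i(X_i)$. By~\eqref{eq:w1} and Jensen's inequality it also applies to $w_i/(1+\beta)$, and $\E w_i=\beta A_i+B_i$.

For an atom of $i>K$, write $r=r_\sigma$, $\kappa=\kappa_\sigma$ and $v=\alpha|\mu-r\lambda_i|$. By~\eqref{eq:w2}, the bound on $c_i$ in Lemma~\ref{lem:structure}(c), and~\eqref{eq:alpha}, the value of $w_i$ on this atom is at most
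\[
\lambda_i\big(\beta\,d(r\|1)+d(r\|r/\kappa)\big)+(1/\kappa-1+\gamma)(\mu-r\lambda_i)\lesssim t_i+v .
\]
Let $\tau=L/K^{1/4}$, and call the atom \emph{large} if $v\ge\tau$. By~\eqref{eq:light}, $w_i\lesssim\tau$ on atoms that are not large, and $w_i\lesssim v$ on large atoms. So~\eqref{eq:trunc} gives
\begin{equation}\label{eq:split}
\sum_{i>K}\E w_i^2\lesssim\tau L+\sum_{\text{large atoms}}\theta v^2 .
\end{equation}

\medskip\noindent\emph{Step 4: large atoms.} We use Bennett's bound $d(\mu\|\nu)\ge\frac12|\mu-\nu|\log(1+|\mu-\nu|/\nu)$. Since $r\lambda_i\lesssim t_i/\alpha^2$ and $\alpha\lesssim1$, a large atom satisfies
\[
\log(1/\theta)\gtrsim\frac v\alpha\log\Big(1+\frac{\alpha v}{Ct_i}\Big)\gtrsim v\log\Big(1+\frac v{Ct_i}\Big)
\]
for a constant $C$. Here $v\ge\tau\to\infty$ and $t_i/v\lesssim K^{-1/4}\to0$. Hence $\theta\lesssim(t_i/v)e^{-\Omega(v)}$. In particular $\theta=o(1)$ and $\theta v^2=o(t_i)$. By~\eqref{eq:split}, the bound~\eqref{eq:goal} follows once we show that every element with a large atom satisfies
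\begin{equation}\label{eq:charge}
t_i\lesssim A_i+B_i+\gamma^2\lambda_i ,
\end{equation}
because the right side sums to $O(L)$.

Suppose instead that $A_i+B_i+\gamma^2\lambda_i\le\omega^2t_i$ for a sufficiently small constant $\omega$. Let $\sigma$ be the large atom, and mark the data of the other atom by primes, so that $\theta'=1-o(1)$. From $d(\E X_i\|\lambda_i)\le A_i$ we get $|\E X_i-\lambda_i|\lesssim\omega\alpha\lambda_i$. Also $\theta|\mu-\lambda_i|\lesssim\theta(v/\alpha+\alpha\lambda_i)=o(\alpha\lambda_i)$. Therefore
\[
|\mu'/\lambda_i-1|\lesssim\omega\alpha .
\]
Next, $\theta'd(\mu'\|\mu'/\kappa_{\sigma'})\le B_i$ gives $|\kappa_{\sigma'}-1|\lesssim\omega\alpha$. As $|\gamma|\le\omega\alpha$, the definition of $\alpha$ forces $\min\{1,|\kappa_\sigma-1|\}\ge\alpha/2$. So the ratio $\rho=\kappa_\sigma/\kappa_{\sigma'}$ satisfies $\min\{1,|\rho-1|\}\gtrsim\alpha$.

Now evaluate~\eqref{eq:atom} at the law $V'$ with each of the two signs. With $\sigma'$ it equals $c_i$. With $\sigma$ it is at least $c_i$, by~\eqref{eq:first}. Subtracting gives $\mu'\log\rho\ge(\kappa_\sigma-\kappa_{\sigma'})\lambda_i$, and hence
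\[
\rho-1-\log\rho\le\Big(\frac{\mu'}{\kappa_{\sigma'}\lambda_i}-1\Big)\log\rho\lesssim\omega\alpha\,|\log\rho| .
\]
But $\rho-1-\log\rho\gtrsim\min\{1,|\rho-1|\}\,|\log\rho|\gtrsim\alpha|\log\rho|>0$. For small $\omega$ this is a contradiction. So~\eqref{eq:charge} and~\eqref{eq:goal} hold.

\medskip\noindent\emph{Step 5: conclusion.} Since $w_i$ is constant for $i\le K$, we have $\Var\sum_iw_i=o(L^2)$. By~\eqref{eq:w2}, $aW+hG$ differs from $\sum_iw_i-\gamma\sum_i\mu_i$ by a constant. By~\eqref{eq:w1}, $\beta\Lambda_0+\Lambda_1=\sum_iw_i+\gamma(N-\sum_i\mu_i)$. By Step~2, both have variance $o(L^2)$.

It remains to treat $\Lambda_0$. For $i\le K$ we have $\Var\ell_i(X_i)=\lambda_ir_{\sigma_i}\log^2r_{\sigma_i}\lesssim A_i$. For $i>K$, \eqref{eq:trunc} bounds the second moments of the negative parts of $\ell_i(X_i)$ and $\ell_i'(X_i)$ by $2A_i$ and $2B_i$. Using~\eqref{eq:w1} for the positive part of $\ell_i(X_i)$, we obtain
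\[
\E\,\ell_i(X_i)^2\lesssim A_i+B_i+\E w_i^2+\gamma^2\,\E X_i .
\]
These bounds sum to $o(L^2)$.
\end{proof}

\subsection{Rounding to an Alternative}

Let $D=\{i:\sigma_i=-\}$ and $Y_D=\sum_{i\in D}Y_i$. Form $\widetilde Y$ from $Y$ by adding $z$ to one coordinate: the first one outside $D$, or coordinate $n$ if $D=[n]$. Let $p=\widetilde Y/W$. This distribution is a function of the signs.

\begin{lemma}\label{lem:round}
With probability at least $0.9-o(1)$, we have $\dtv(p,q)\ge\eps$.
\end{lemma}

\begin{proof}
Put $b=\sqrt{L/m}$, $y_-=\E Y_D$ and $y_+=m-y_-$. Since $\mu=\kappa_\sigma y$ on every atom, $\E N=\kappa_+(m-z)+hy_-$. We have $|\E N-m|\lesssim bm$, because $d(\E N\|m)\le A\le L$. Also $\kappa_+z\le L$ by Lemma~\ref{lem:dual}(c). Hence
\begin{equation}\label{eq:ratio}
hy_-/m=a+O(b),\qquad hy_+/m=\kappa_--1+O(b).
\end{equation}
Moreover, by~\eqref{eq:pyth} and Lemma~\ref{lem:dual}(c),
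\[
y_+\,d(\kappa_+\|1)+y_-\,d(\kappa_-\|1)\le B+z\le L .
\]

If $y_+\ge m/2$, this gives $|a|\lesssim b$. Then~\eqref{eq:ratio} and Markov's inequality give $hY_D/m\lesssim b$ with probability at least $0.9$. If $y_-\ge m/2$, we similarly get $|\kappa_--1|\lesssim b$, and $h(W-Y_D)/m\lesssim b$ with probability at least $0.9$. In this case note that $hY_D/W-a=\kappa_--1-h(W-Y_D)/W$. In both cases, by Lemma~\ref{lem:conc} and Chebyshev's inequality, the following hold together with probability at least $0.9-o(1)$:
\[
|W-m|=o(\sqrt{Lm}),\qquad|hY_D/W-a|\lesssim b,\qquad|a(W-m)+h(G-\eps'm)|=o(L).
\]
On this event,
\[
hm\Big(q(D)-\frac{Y_D}W\Big)=hG+\frac{hY_D}W(W-m)=h\eps'm+o(L).
\]
By~\eqref{eq:slack}, it follows that
\begin{equation}\label{eq:far}
q(D)-\frac{Y_D}W\ge\eps+\frac{\eta L}{2hm}.
\end{equation}

If $D\ne[n]$, then $p(D)=Y_D/W$ and we are done. If $D=[n]$, then $T=\emptyset$. So $n>K$, case (i) of Lemma~\ref{lem:balance} holds, and $\lambda_n\le L/\sqrt K$. The set $[n-1]$ shows that $\dtv(p,q)\ge1-Y_D/W-q_n$. If $Y_D/W\le c/2$, this is at least $1-c\ge\eps$, since $q_n\le1/K$. Otherwise $hY_D/W\le a+O(b)\lesssim1$ gives $h\lesssim1$. Then $q_n\le\eta L/(2hm)$, and~\eqref{eq:far} completes the proof.
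\end{proof}

\subsection{Proof of Theorem~\ref{thm:lb}}

By~\eqref{eq:budget} and Lemmas~\ref{lem:conc} and~\ref{lem:round}, the event
\[
\mathcal G=\{\Lambda_0\le A+\eta L,\quad\Lambda_1\le B+\eta L,\quad N\ge m_0,\quad\dtv(p,q)\ge\eps\}
\]
has probability at least $1/2$ under the scheme. For a histogram $X$ with $N\ge m_0$, list its elements in random order and run the tester on the first $m_0$ of them. Let $\pi(X)$ be the probability of ``NO''.

Suppose that the $X_i$ are independent Poisson variables whose means are proportional to a distribution. Then, given $N\ge m_0$, the tester sees $m_0$ independent samples from that distribution. Changing measure from the scheme to $\bigotimes_iP_{\lambda_i}$ therefore gives
\[
\E[\pi(X);\mathcal G]\le e^{A+\eta L}\,\delta .
\]
Next, condition on the signs, and change measure to $\bigotimes_iP_{\widetilde Y_i}$. This law is pointwise at least $e^{-z}\bigotimes_iP_{Y_i}$, so
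\[
\E[1-\pi(X);\mathcal G]\le e^{B+z+\eta L}\,\delta .
\]
Adding the two bounds and using~\eqref{eq:budget} gives $1/2\le2e^{-4\eta L}$. This is false for large $L$. \qed

\section{Omitted Proofs from Section~\ref{sec:worst}}\label{app:worst}

\subsection{Proof of Lemma~\ref{lem:psi}}

The heat equation $\frac{d}{du}\E f(\sqrt uZ)=\frac12\E f''(\sqrt uZ)$, applied to $f=\cosh^s$, gives
\[
\psi_s'(u)=\frac{s(1-s)}2\cdot\frac{\E[\tanh^2(\sqrt uZ)\cosh^s(\sqrt uZ)]}{\E[\cosh^s(\sqrt uZ)]}.
\]
The last ratio is the mean of $\tanh^2x$ under the density proportional to $e^{-x^2/(2u)}\cosh^sx$ on $x>0$. These densities have monotone likelihood ratio in $u$, so the ratio is increasing. Uniformly in $s$, it is $u+O(u^2)$ as $u\to0$ and tends to $1$ as $u\to\infty$. This proves the claims about $\psi_s$. The maximizer $s(t)$ is unique because $\psi_s(t)$ is strictly concave in $s$. The claims about it follow by comparing $\psi_{s(t)}(t)$ with $\psi_{1/2}(t)$. \qed

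\subsection{Proof of Lemma~\ref{lem:gauss}}

It suffices to treat sequences along which $\xi\to0$, $s$ converges, and $u$ tends to $0$, to some $u_0\in(0,\infty)$, or to $\infty$. Write $\varphi=(\varphi_++\varphi_-)/2$ with $\varphi_\pm=(1\pm\xi)^xe^{\mp\xi\lambda}$, and write $\E_v$ for expectation under $P_{\lambda(1+\xi v)}$.

The function $\log\varphi$ is convex, so $F$ is concave by Fact~\ref{fact:concave}. In the first two cases we show that $F/\psi_s(u)$ converges pointwise to a smooth even function. This limit has value $-1$ at $v=1$, and its slope there is the limit of $-2u\psi_s'(u)/(s\psi_s(u))$. By concavity the derivatives at $\pm1$ converge as well, and the two tangent lines give (b). We use that, for signs $\varsigma_1,\dots,\varsigma_k$,
\begin{equation}\label{eq:moments}
\E_v\prod_{j=1}^k\varphi_{\varsigma_j}=\exp\Big(u\Big[v\sum_j\varsigma_j+(1+\xi v)\sum_{I\subseteq[k],\,|I|\ge2}\xi^{|I|-2}\prod_{j\in I}\varsigma_j\Big]\Big).
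\end{equation}

\emph{Case $u\to0$.} Fix $v$, and average~\eqref{eq:moments} over the signs. The bracket has mean zero and second moment $kv^2+\binom k2+o(1)$. So $\E_v\varphi^k=1+\frac{u^2}2\big(kv^2+\binom k2\big)+o(u^2)$ for $k\le4$. Taking finite differences in $k$, we find that $\Delta=\varphi-1$ satisfies
\[
\E_v\Delta=\tfrac12u^2v^2+o(u^2),\qquad\E_v\Delta^2=\tfrac12u^2+o(u^2),\qquad\E_v\Delta^4=o(u^2).
\]
By Cauchy--Schwarz, $\E_v|\Delta|^3=o(u^2)$. Moreover $\varphi\ge1/2$ everywhere: for $x\le\xi^{-2}$ use $\varphi\ge\sqrt{\varphi_+\varphi_-}=(1-\xi^2)^{x/2}$, and for larger $x$ use $\varphi_+\ge1$. Second-order Taylor expansions in $\Delta$ now give
\begin{gather*}
\log\E_0\varphi^s=-\tfrac14s(1-s)u^2+o(u^2),\qquad
\E_0\varphi^s\log\varphi=\tfrac14(2s-1)u^2+o(u^2),\\
F(v)=\tfrac14(1-s)(2-s-2v^2)u^2+o(u^2).
\end{gather*}
Together with Lemma~\ref{lem:psi}, these prove all the claims.

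\emph{Case $u\to u_0$.} Now $\lambda\to\infty$. Let $\phi_\rho(x)=e^{-\rho^2/2}\cosh(\rho x)$ and $\rho=\sqrt{u_0}$. Since
\[
\varphi(X)=(1-\xi^2)^{X/2}\cosh(X\operatorname{artanh}\xi-\xi\lambda),
\]
the central limit theorem shows that $\varphi(X)$ converges in law to $\phi_\rho(Z+v\rho)$. The moment $\E_v\varphi^2$ is bounded by~\eqref{eq:moments}, and $\E_v\varphi^{-2}\le\E_v(1-\xi^2)^{-X}$ is bounded too. So all the expectations in the lemma converge to their Gaussian counterparts. This gives (a), and
\[
e^{F(v)}\to\E\,\phi_\rho(Z+v\rho)^{s-1}=\E\big[\phi_{v\rho}(Z)\,\phi_\rho(Z)^{s-1}\big].
\]
The limit is even in $v$. At $v=1$ its value is $e^{-\psi_s(u_0)}$, and its derivative is $\frac\rho s\,\partial_\rho e^{-\psi_s(\rho^2)}$. So its logarithm has the required slope $-2u_0\psi_s'(u_0)/s$. Part (c) follows because $\E[\phi_\rho^s\log\phi_\rho]=0$ at the maximizing $s$.

\emph{Case $u\to\infty$.} Here $\psi_s(u)\sim u\psi_s'(u)\sim s(1-s)u/2$, and $\varphi$ is within a factor $2$ of $\max\{\varphi_+,\varphi_-\}$. Part (a) follows from $\log\E_0\varphi_\pm^s=\lambda((1\pm\xi)^s-1\mp s\xi)\sim-s(1-s)u/2$. For (b), let $\pm$ be the sign of $v$. Then
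\begin{align*}
F(v)&\le\log2+\lambda(1+\xi v)\big((1\pm\xi)^{s-1}-1\big)\pm(1-s)\xi\lambda\\
&=(1-s)u\big(1-\tfrac s2-|v|\big)+o(u)(1+|v|). \tag*{\qed}
\end{align*}

\subsection{The Lower Bound in Theorem~\ref{thm:worst}}\label{app:worstlb}

Let $t=\Psi^{-1}(L/n)$ and $m=nt/(4\eps^2)$. By Theorem~\ref{thm:main} and Lemma~\ref{lem:scale}(b), it suffices to find $q$ and $m'\sim m$ with $\cE(m')\le(1+o(1))L$. Passing to subsequences, we may assume that $t\to\infty$ or that $t$ is bounded.

Suppose that $t\to\infty$, so that $L\sim\eps^2m/2$. Take $q=U_n$ if $n$ is even or $n\to\infty$, and otherwise take $q$ uniform on $n-1$ elements. Choose a set of mass $1/2+o(1)$, and give the sign $-$ exactly to its elements. Let $p$ be obtained from $q$ by moving mass $\eps$ proportionally from this set to its complement. The scheme with $Y_i=mp_i$ and $X_i\sim P_{m(p_i+q_i)/2}$ is feasible, and it has $z=0$ and $A\sim B\sim\eps^2m/2$.

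Suppose that $t$ is bounded, so that $L=O(n)$ and $K=o(n)$. Take $q=U_n$, and put
\[
\lambda=m/n,\qquad\xi=2\eps n/(n-K),\qquad u=\xi^2\lambda\sim t,\qquad s=s(u).
\]
For $i\le K$, let $\sigma_i=+$, $Y_i=\lambda$ and $X_i\sim P_\lambda$. For $i>K$, choose a fair sign $\pm$, let $Y_i=\lambda(1\pm\xi)$, and give $X_i$ the conditional law $P_{Y_i}\varphi^{s-1}e^{-F(\pm1)}$ in the notation of Lemma~\ref{lem:gauss}. Then $z=0$ and $\E G=\eps m$.

By Lemma~\ref{lem:gauss}(c), the law of $X_i$ for $i>K$ is pointwise $P_\lambda\varphi^se^{(1+o(1))\Psi(u)}$, and $\E\log\varphi(X_i)=o(\Psi(u))$. Hence both $A_i$ and $B_i$ equal $(1+o(1))\Psi(u)$. Since $\Psi(u)\sim\Psi(t)$ by Lemma~\ref{lem:psi}, we get $A\sim B\sim L$. Finally, $m'=\E N$ satisfies $d(m'\|m)\le A=O(\eps^2m)$, so $m'\sim m$. Lemma~\ref{lem:scale}(c) completes the proof. \qed

\section{The Uniform Distribution Is Not the Hardest Reference}\label{app:notuniform}

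We prove Theorem~\ref{thm:notuniform}. Let $H_2$ be the binary entropy, let $\kl$ be the binary divergence, and put
\[
b_0=\frac{1+\eps}2,\qquad y_0=\frac{1-\eps}2,\qquad I_\eps=-\tfrac12\log(1-\eps^2).
\]
In this section, $o(1)$ refers to $m/n\to\infty$ and $K/n\to0$, with $\eps$ fixed.

\emph{The uniform reference.} Given a feasible scheme, let $D=\{i:\sigma_i=-\}$ and
\[
b=\E\,q(D),\qquad y=\frac1m\E\sum_{i\in D}Y_i\le b-\eps,\qquad\rho=\frac1m\E\sum_{i\in D}X_i .
\]
Conditioning on $\sigma_i$ increases $A_i$ by the mutual information between $\sigma_i$ and $X_i$, which is at most the entropy of $\sigma_i$. For $q=U_n$ these entropies sum to at most $nH_2(b)$. So~\eqref{eq:pyth} and convexity give $A\ge m\,\kl(\rho\|b)-nH_2(b)$ and $B+z\ge m\,\kl(\rho\|y)$. Averaging the two bounds and minimizing over $\rho$,
\[
\max\{A,B+z\}\ge-m\log\Big(\sqrt{by}+\sqrt{(1-b)(1-y)}\Big)-\frac n2H_2(b).
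\]
On the compact set $0\le y\le b-\eps\le1-\eps$, the coefficient of $m$ is at least $I_\eps$, with equality only at $(b_0,y_0)$. This follows from the identity
\[
b-y=\Big(1-\big(\sqrt{by}+\sqrt{(1-b)(1-y)}\big)^2\Big)^{1/2}\Big(\sqrt{b(1-y)}+\sqrt{y(1-b)}\Big),
\]
whose last factor is at most $1$, with equality only if $b+y=1$. Therefore
\begin{equation}\label{eq:unif}
\cE(m)\ge mI_\eps-\frac n2\big(H_2(b_0)+o(1)\big)\qquad\text{for }q=U_n .
\end{equation}

\emph{A harder reference.} Let the elements $3,\dots,n$ each have $\lambda_i=\sqrt{m/n}$. Their total $q$-mass is $o(1)$. Set $\sigma_1=-$ and $\sigma_2=\dots=\sigma_K=+$, and give all other elements fair signs. Divide the remaining mass between elements $1$ and $2$ so that $\E\,q(D)=b_0$. Given the sign $-$, let $Y_i=\lambda_iy_0/b_0$ and $X_i\sim P_{\lambda_i\rho/b_0}$. Given the sign $+$, let $Y_i=\lambda_ib_0/y_0$ and $X_i\sim P_{\lambda_i(1-\rho)/y_0}$. Here we choose
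\[
\rho=\frac12-\frac{n\log2}{2m\log(b_0/y_0)} .
\]
This scheme is feasible, with $z=0$. For $i>K$, the two conditional means of $X_i$ tend to infinity, and their ratio stays away from $1$. So the mutual information between $\sigma_i$ and $X_i$ tends to $\log2$. Thus
\[
A=m\,\kl(\rho\|b_0)-n(\log2-o(1)),\qquad B=m\,\kl(\rho\|y_0).
\]
At $\rho=1/2$, both divergences equal $I_\eps$, and their slopes are $-\log(b_0/y_0)$ and $\log(b_0/y_0)$, respectively. By the choice of $\rho$,
\begin{equation}\label{eq:hard}
\cE(m)\le mI_\eps-\frac n2\big(\log2-o(1)\big)\qquad\text{for this }q .
\end{equation}

Since $H_2(b_0)<\log2$, we can fix constants with $H_2(b_0)<h_1<h_2<\log2$. Let $L=C_0n$ for a large constant $C_0$, and let $m_j=(L+nh_j/2)/I_\eps$. For all large $n$, \eqref{eq:unif} gives $M(U_n,\eps,\delta)\le m_1$, while~\eqref{eq:hard} gives a reference $q$ with $M(q,\eps,\delta)\ge m_2$. The ratio $m_2/m_1$ is a constant greater than $1$, so Theorem~\ref{thm:main} completes the proof. \qed

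\end{document}
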